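# An exact frontier for information gain during habituation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A habituating system responds less to a repeated stimulus, yet it may encode more about it. Numerical solutions of a receptor–readout–storage model have indicated that this gain is largest at an intermediate response decrement, near the optimum of an information–dissipation trade-off. Here we derive the law behind these observations, for every log-concave signal distribution and every temperature. We prove that the largest information compatible with a given mean response, over all storage mechanisms and readouts, is a strictly concave function of that response. Its single peak always lies between one quarter and three quarters of full receptor activity, and exponential signals are the extreme case. The original stochastic model obeys this bound at all times and approaches it, with an explicit error, as its noise is reduced. Finally, we show that the information–dissipation optimum does not coincide with the peak. It lies strictly on the side of weaker habituation, by an offset that we compute.

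## Introduction

Habituation, the decline of a response under repeated stimulation, occurs in animals and in single cells [1,2]. Its dynamical requirements are increasingly well understood, and small circuits with a fading memory reproduce its main hallmarks [2–4]. Less is known about how far a response should decline.

Efficient coding suggests an answer. A sensor should match its response curve to the statistics of its input [5,6], so a nearly noiseless binary unit should be active half of the time [7]. With noise, the optimum moves and need not be unique. Exact results are available for signals that take two values. They concern the uniqueness of the most informative quantizer [8] and the optimality of half occupancy for a receptor tuned by integral feedback [9].

The closest work to ours is that of Nicoletti, Bruzzone, Suweis, Dal Maschio and Busiello [10]. They introduced a stochastic model in which a slow storage population inhibits a two-state receptor. For exponentially distributed signals, they found numerically that the information gain peaks at intermediate habituation. They also found that this peak qualitatively matches the Pareto front between stationary information and dissipation. A recent review describes the result in the same terms [4]. These findings leave open whether the peak is unique, where it lies, whether another storage mechanism could do better, and whether the match with the Pareto front is exact.

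In this work we answer these questions for a class of sensors that contains the model of Ref. [10]. We obtain the exact frontier between information and mean response, confine its peak to a universal window, bound the loss due to molecular noise, and locate the Pareto front relative to the peak. All results are analytical, and the proofs are in the Methods.

## Results

### Habituation as a moving threshold

Consider, at a given time, a signal $H$ with density $p_H$ and mean $\bar H$. Let $X=\beta H$, where $\beta$ is the inverse temperature. We assume that $p_H$ is log-concave, which covers exponential, Gaussian, Laplace and uniform signals. A two-state receptor $R$ is active with probability

$$q=\frac{1}{1+e^{\Theta-X}}. \tag{1}$$

The threshold $\Theta\in[-\infty,\infty]$ is controlled by a storage variable $S$. The pair $(S,\Theta)$ may have any distribution, and so may reflect past stimulation in any way, provided it is independent of the present value of $H$. The readout $U$ is any random function of $R$.

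We call $a=\Pr(R=1)$ the activity. If $U_A>U_P$ are the mean readouts of the active and passive receptor, then $\langle U\rangle=U_P+(U_A-U_P)a$. Habituation is a decrease of $a$ from an initial value $a^{\rm in}$ to a value $a^{\rm hab}$.

The model of Ref. [10], in the timescale separation used there, belongs to this class. Its readout is Poisson. Its storage is a birth-and-death chain on $\{0,\dots,N_S\}$, independent of the present value of the temporally uncorrelated signal. The death rate is $s$, and the birth rate is $e^{-\beta\sigma}\langle U|s\rangle$ for $s<N_S$, where $\sigma$ is the cost of a storage molecule. The receptor is active with probability

$$\frac{1+e^{X}}{e^{X}+e^{\vartheta_s}}=e^{-\vartheta_s}+\frac{1-e^{-\vartheta_s}}{1+e^{\vartheta_s-X}},\qquad e^{\vartheta_s}=1+e^{\beta\Delta E}\left(1+e^{\beta\varepsilon s/N_S}\right). \tag{2}$$

Here $\Delta E>0$ is the receptor barrier, and $\varepsilon$ is the inhibition energy of a full storage ($\kappa\sigma$ in Ref. [10]), which is held fixed when $\sigma$ varies. Equation (2) is exactly Eq. (1) with a random threshold: $\Theta=-\infty$ with probability $e^{-\vartheta_s}$, and $\Theta=\vartheta_s$ otherwise. We call the first event a leak.

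### The information frontier of habituation

For a deterministic threshold $\theta$, the activity decreases strictly from 1 to 0 as $\theta$ grows. We can therefore write the mutual information between receptor and signal as a function of $a$:

$$\mathcal I(a)=\mathcal H_2(a)-\langle\mathcal H_2(q)\rangle , \tag{3}$$

where $\mathcal H_2$ is the binary entropy in nats and $\mathcal I(0)=\mathcal I(1)=0$. Our central result is the following.

*For every log-concave signal and every $\beta$, the function $\mathcal I$ is strictly concave on $[0,1]$. For every storage mechanism and every readout,*

$$I_{U,H}\le I_{(U,S),H}\le\mathcal I(a). \tag{4}$$

*A deterministic threshold with a faithful readout attains the bound.*

Thus $\mathcal I$ is the exact frontier between information and mean response. It limits even an observer who can read the storage. At fixed activity, any fluctuation of the threshold strictly lowers the information below the frontier.

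For a system that moves along the frontier, the information gain is

$$\Delta I_{U,H}=\mathcal I\!\left(a^{\rm in}+\frac{\Delta\langle U\rangle}{U_A-U_P}\right)-\mathcal I(a^{\rm in}). \tag{5}$$

This is strictly concave in the habituation strength $\Delta\langle U\rangle$. Let $a^*$ be the unique maximizer of $\mathcal I$. Habituation can yield a gain if and only if $a^{\rm in}>a^*$, and the gain is then largest at $a^{\rm hab}=a^*$.

### A universal window for optimal habituation

The optimal activity depends on the signal and on the temperature, but only within fixed limits.

*For every log-concave signal and every $\beta$,*

$$\tfrac14\le a^*\le\tfrac34 . \tag{6}$$

*The smallest window with this property is $[a_{\min},1-a_{\min}]$, where $a_{\min}$ is the infimum of $a^*$ over exponential signals alone, and $1/4\le a_{\min}<1/3$.*

On the frontier, a sensor therefore always gains information by habituating while its activity exceeds $3/4$, and always loses information below $1/4$. This recalls the theorem of Majani and Rumsey that the optimal input probability of a binary-input channel lies between $1/e$ and $1-1/e$ [11]. Our problem is different, and $a_{\min}<1/3$ shows that their constant fails here.

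For an exponential signal we can be more explicit. Let $k=1/(\beta\bar H)$ and $m_k=1/k-\pi\cot\pi k\simeq\pi^2k/3$. Up to errors that are exponentially small in $1/k$, and uniformly for $a\le3/4$,

$$\mathcal I(a)=\mathcal H_2(a)-m_k a,\qquad a^*=\frac1{1+e^{m_k}},\qquad \mathcal I(a^*)=\ln\left(1+e^{-m_k}\right). \tag{7}$$

For the values $\beta=3$ and $\bar H=10$ used in Ref. [10], these formulas give $a^*\approx0.473$ and a ceiling of $0.92$ bits.

### The role of storage noise

The model of Ref. [10] lies below the frontier because of storage fluctuations, the leak and readout noise. All three losses can be bounded.

*Starting from an empty storage, for any stimulation protocol, any $\sigma$ and any time, including the stationary state,*

$$\mathcal I(a)-\delta\le I_{U,H}\le\mathcal I(a), \tag{8}$$

$$\delta=\|p_H\|_\infty\min\left\{\frac{\pi\varepsilon}{\sqrt{3N_S}},\frac{\beta\varepsilon^2}{2N_S}\right\}+\mathcal H_2\!\left(\tfrac12e^{-\beta\Delta E}\right)+\mathcal H_2\!\left(\tfrac12e^{-(\sqrt{U_A}-\sqrt{U_P})^2/2}\right).$$

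With an empty initial storage, the information at the onset of the first stimulus does not depend on $\sigma$. Suppose that some $\sigma$ brings $a^{\rm hab}$ to $a^*$. Then every $\sigma$ that maximizes the gain satisfies

$$\mathcal I(a^{\rm hab})\ge\mathcal I(a^*)-\delta . \tag{9}$$

By strict concavity, this confines $a^{\rm hab}$ to an interval around $a^*$. The intermediate optimum of Ref. [10] thus follows in the stochastic model whenever $\delta$ is small.

### The onset of habituation and the Pareto front

The stationary cost used in Ref. [10] is

$$E=\beta\left(\bar H+\varepsilon\langle S\rangle/N_S\right). \tag{10}$$

It also contains a net storage current, which we omit because it vanishes in the stationary state of a birth-and-death chain with reflecting boundaries. A choice of $(\beta,\sigma)$ is Pareto optimal if no other choice gives more information at equal or lower cost.

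We first consider the idealized model that lies on the frontier. Storage and readout are noiseless, and we drop from Eq. (2) the basal terms, which are exponentially small in the stored energy $\beta\varepsilon s/N_S$. Then $\theta=\beta(\Delta E+\varepsilon s/N_S)$ and $E=\theta+\beta(\bar H-\Delta E)$. Let $\langle\cdot\rangle_\nu$ denote the average over signals weighted by $q(1-q)$.

*For every log-concave $H\ge0$ with $\bar H>\Delta E$, the activity $a_P$ at an interior Pareto optimum satisfies*

$$\mathcal I'(a_P)=-\frac{\beta\,\mathrm{Var}_\nu H}{\langle H\rangle_\nu+\bar H-\Delta E}<0,\qquad\text{and hence}\qquad a_P>a^*. \tag{11}$$

A Pareto-optimal sensor therefore always stops habituating before it reaches the peak. This gives a precise meaning to the "onset of habituation". For an exponential signal whose median lies inside the range of thresholds, $\Delta E<\bar H\ln2<\Delta E+\varepsilon$, we find as $\beta\to\infty$

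$$a_P-a^*\sim\frac{\pi^2}{12\beta\,[(1+\ln2)\bar H-\Delta E]},\qquad \mathcal I(a^*)-\mathcal I(a_P)\sim2(a_P-a^*)^2. \tag{12}$$

For $\beta=3$, $\bar H=10$ and $\Delta E=1$, these leading terms are $0.017$ and $6\times10^{-4}$ nats. The two optima are distinct, but they carry almost the same information.

They also remain close in the full stochastic model. Define $\eta(\beta)=\delta+\pi^2\|p_H\|_\infty/(3\beta)$ and $\beta'=\beta\bar H/(\bar H+\varepsilon)$. Assume that $a=1/2$ can be reached by tuning $\sigma$, both under repeated stimuli at $\beta$ and under a constant stimulus at $\beta'$. Then every maximizer of the gain and every Pareto optimum at inverse temperature $\beta$ obey, respectively,

$$\left|a^{\rm hab}-\tfrac12\right|\le\sqrt{\eta(\beta)/2},\qquad \left|a_P-\tfrac12\right|\le\sqrt{\eta(\beta')/2}. \tag{13}$$

Both bounds vanish as $\beta$, $N_S$ and $U_A$ grow. The agreement concerns the level of response. The value of $\sigma$ needed to reach that level still depends on the protocol.

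## Discussion

We have shown that the optimum at intermediate habituation is a general property of a two-state receptor exposed to log-concave signals. The storage dynamics decides which activity is reached and how much information is lost to fluctuations, but it cannot move the frontier. Once the saturated and basal responses are known, Eq. (6) restricts the optimal response without any fitted parameter.

Some assumption on the signal is necessary. Let $X$ take the values $-D,0,D$ with equal probability. As $D\to\infty$, both $\mathcal I(1/3)$ and $\mathcal I(2/3)$ tend to $\mathcal H_2(1/3)\approx0.64$, while $\mathcal I(1/2)$ tends to $\frac23\ln2\approx0.46$. A multimodal environment can thus have several optimal levels of habituation.

Our results have limits. Strict concavity and Eq. (11) concern the frontier, and the model with finite storage inherits them only through the error $\delta$. At the size $N_S=30$ used in Ref. [10], the upper bound in Eq. (8) holds exactly, but the lower bound is too loose to locate the peak. We have also treated a single receptor and signals that are independent of the current threshold. Receptor arrays and temporally correlated signals remain open.

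## Methods

**Derivatives of the frontier.** Fix $\theta$ and set $\xi=\theta-X$ and $z=1-q=1/(1+e^{-\xi})$. The density $f$ of $\xi$ is log-concave. Define

$$w=\langle qz\rangle=-\frac{da}{d\theta},\qquad \langle\phi\rangle_\nu=\frac{\langle qz\,\phi\rangle}{w},\qquad n(a)=\langle\mathcal H_2(q)\rangle .$$

Since $\partial_\theta q=-qz$ and $\mathcal H_2'(q)=\xi$,

$$n'(a)=\langle\xi\rangle_\nu,\qquad \mathcal I'(a)=\ln\frac{1-a}{a}-\langle\xi\rangle_\nu . \tag{S1}$$

From $\partial_\theta\ln(qz)=1-2z$ we get $\partial_\theta\langle\xi\rangle_\nu=1-2\,\mathrm{Cov}_\nu(\xi,z)$. Moreover $\langle1/z\rangle_\nu=a/w$, $\langle1/q\rangle_\nu=(1-a)/w$ and $\xi=\ln z-\ln q$. Differentiating Eq. (S1) in $\theta$ therefore gives

$$-w\,\mathcal I''(a)=\Phi[z]+\Phi[q],\qquad \Phi[z]=2\,\mathrm{Cov}_\nu(\ln z,z)-\langle z\rangle_\nu+\frac1{\langle1/z\rangle_\nu}. \tag{S2}$$

The reflection $\xi\to-\xi$ exchanges $z$ and $q$ and preserves log-concavity. To prove $\mathcal I''\le0$, it is enough to show that $\Phi[z]\ge0$ for every log-concave $f$.

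**Comparison with exponential signals.** We use the classical method of counting sign changes [12], which was applied to log-concave moment problems in Ref. [13].

*Let $f$ be a log-concave density whose support has a finite upper end $b$, and let $\omega=1$ or $\omega=q$. There is a function $\tilde f(\xi)=Ce^{k\xi}\mathbf 1_{\xi<\xi_0}$, with $C,k>0$, such that*

$$\int\omega z^j(f-\tilde f)\,d\xi=0\quad(j=0,1,2),\qquad \int\omega\,\phi(z)(f-\tilde f)\,d\xi\ge0 \tag{S3}$$

*for every bounded $\phi$ with $\phi'''>0$ on $(0,1)$.*

To prove this, let $\xi_*<b$ be the point where $z$ equals its mean under the weight $\omega f$. Take $\xi_0\in(\xi_*,b]$ and write $z_i=z(\xi_i)$. As $k$ goes from 0 to $\infty$, the mean of $z$ under $\omega\tilde f$ increases strictly and continuously from 0 to $z_0$. The conditions $j=0,1$ thus fix $k$ and $C$ as continuous functions of $\xi_0$. Because $\ln f-k\xi$ is concave, the set $\{\xi<\xi_0:f>\tilde f\}$ is an interval, with ends $-\infty\le\xi_1\le\xi_2\le\xi_0$.

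As $\xi_0\downarrow\xi_*$, the variance of $z$ under $\omega\tilde f$ vanishes, so the integral with $j=2$ is positive. At $\xi_0=b$ we have $(z-z_1)(z-z_2)(f-\tilde f)\le0$ almost everywhere, so that integral is nonpositive. Some $\xi_0$ therefore satisfies all three conditions.

For this $\xi_0$, the difference $f-\tilde f$ has the sign of $(z-z_1)(z-z_2)(z-z_0)$ wherever it is nonzero. If the three nodes are not distinct points of $(0,1)$, a polynomial of degree at most two has the same sign, and the three conditions force $f=\tilde f$. Otherwise, let $Q$ be the quadratic that interpolates $\phi$ at the nodes. The interpolation remainder is

$$\phi(z)-Q(z)=\tfrac16\phi'''(\zeta)(z-z_1)(z-z_2)(z-z_0)$$

for some $\zeta\in(0,1)$. Hence $\int\omega(\phi-Q)(f-\tilde f)\,d\xi\ge0$. The term with $Q$ integrates to zero, which proves Eq. (S3).

All averages below are ratios of integrals of bounded functions. Non-strict inequalities between them extend to any log-concave $f$ by truncating it at $b$ and letting $b\to\infty$.

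**Concavity of the frontier.** Apply Eq. (S3) with $\omega=q$. The three conditions say that $f$ and $\tilde f$ give the same values of $\bar z=\langle z\rangle_\nu$ and $\mu=1/\langle1/z\rangle_\nu$, and the same normalization $w$. Take $\phi=z(z-\bar z)\ln z$, for which $\phi'''=2/z+\bar z/z^2>0$. The inequality then says that $\mathrm{Cov}_\nu(\ln z,z)$ is no larger for $\tilde f$ than for $f$. It remains to prove $\Phi[z]\ge0$ for $\tilde f$.

For $\tilde f$, the $\nu$-density of $z$ is $P(z)\propto[z/(1-z)]^k$ on $(0,z_0)$. It satisfies $[z(1-z)P]'=(k+1-2z)P$. With $B=z_0(1-z_0)P(z_0)>0$, integration by parts gives

$$\langle z(1-z)\psi'+(k+1-2z)\psi\rangle_\nu=B\,\psi(z_0)$$

for $\psi=1$, $1/z$ and $\ln z$. Writing $Y=\ln(z_0/z)$, these three cases read

$$B=k+1-2\bar z,\qquad k=\mu\left(1+\frac B{z_0}\right),\qquad 2\,\mathrm{Cov}_\nu(\ln z,z)=1-\bar z-B\langle Y\rangle_\nu .$$

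Substituting them in Eq. (S2),

$$\Phi[z]=B\left(1-\langle Y\rangle_\nu-\frac1{\langle e^Y\rangle_\nu}\right). \tag{S4}$$

The density of $Y$ on $(0,\infty)$ is proportional to

$$e^{-(k+1)Y}\left(1-z_0e^{-Y}\right)^{-k}=\sum_{j\ge0}\binom{k+j-1}{j}z_0^j\,e^{-(k+1+j)Y}.$$

This is a mixture of exponential laws with means $\tau_j=1/(k+1+j)<1$. If $\pi_j$ are the mixture weights, Jensen's inequality gives

$$\langle e^Y\rangle_\nu=\sum_j\frac{\pi_j}{1-\tau_j}\ge\frac1{1-\sum_j\pi_j\tau_j}=\frac1{1-\langle Y\rangle_\nu}.$$

Thus $\Phi[z]\ge0$, and $\mathcal I$ is concave.

The quantities $a$, $w$ and $\langle qz\xi\rangle$ are averages of functions that are bounded and analytic for $|\mathrm{Im}\,\theta|<\pi/2$. So $\mathcal I'(a(\theta))$ is real analytic in $\theta$. If $\mathcal I$ were affine on an interval, it would be affine on $[0,1]$ and hence zero. This is impossible because $R$ is not independent of $X$, so the concavity is strict.

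Finally, data processing [14], the independence of $(S,\Theta)$ from $X$, and Jensen's inequality give

$$I_{(U,S),H}\le I(R;X\,|\,S,\Theta)=\langle\mathcal I(a(\Theta))\rangle\le\mathcal I(a).$$

This is Eq. (4). The last step is strict unless $\Theta$ is deterministic.

**Reduction of the window to exponential signals.** Apply Eq. (S3) with $\omega=1$. Now $\tilde f$ describes an exponential signal of rate $k$ with the same $a$ and $w$ as $f$. Take $\phi=-z(1-z)\ln[z/(1-z)]$, for which $\phi'''=[z(1-z)]^{-2}>0$. We find that $\langle\xi\rangle_\nu$ is no larger for $f$ than for $\tilde f$. By Eq. (S1), the slope $\mathcal I'(a)$ for $f$ is at least the slope for $\tilde f$.

It follows that $\mathcal I'(a)\ge0$ whenever $a<a_{\min}$, so $a^*\ge a_{\min}$. Reflection gives $a^*\le1-a_{\min}$. Exponential signals and their reflections approach the two ends by definition.

**The constant 1/4.** For an exponential signal of rate $k$, set $y=e^\xi$ and $L=e^\theta$. The $\nu$-density of $y$ is proportional to $y^k/(1+y)^2$ on $(0,L)$. For $k<1$ and $L=\infty$, its normalization is $C_k=\pi k/\sin\pi k$. The mean and variance of $\xi$ are then $(\ln C_k)'=m_k$ and $m_k'>0$. Truncation at $L$ lowers the mean, so $\langle\xi\rangle_\nu<m_k$.

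We must show that $\langle\xi\rangle_\nu<\ln3$ when $a=1/4$. For $k\le1/4$ this follows from $m_k\le m_{1/4}=4-\pi<\ln3$. For larger $k$, define

$$f_1=\frac14-\frac1{1+y},\qquad f_2=\frac{y\ln(y/3)}{(1+y)^2}.$$

The condition $a=1/4$ reads $\int_0^Lf_1y^{k-1}dy=0$, which implies $L>3$. Our goal is $\int_0^Lf_2y^{k-1}dy<0$. With $t=\ln(y/3)$,

$$\rho=\frac{f_2}{f_1}=\frac{t/2}{\sinh(t/2)}\,\frac{4e^{t/2}}{1+3e^t}.$$

Both factors are log-concave in $t$. Moreover, $\rho$ vanishes as $t\to\pm\infty$, and it equals 1 with negative slope at $t=0$.

Choose $\Lambda\ge3$ and put $\lambda=\rho|_{y=\Lambda}$. For some $y_-<3$, the function $f_2-\lambda f_1=f_1(\rho-\lambda)$ has signs $+,-,+,-$ on the intervals separated by $y_-$, $3$ and $\Lambda$. Therefore

$$\int_0^Lf_2\,y^{k-1}dy\le\Gamma_\Lambda(k):=\int_0^\Lambda(f_2-\lambda f_1)\,y^{k-1}dy . \tag{S5}$$

If $\Gamma_\Lambda$ is negative at $k_1$ and $k_2$, it is negative in between. Indeed, for $k_1<k<k_2$, the power $y^{k-k_1}$ is a concave function of $y^{k_2-k_1}$. Its chord through $y_-$ and $3$ yields $c_1,c_2>0$ such that $c_1y^{k_1}+c_2y^{k_2}-y^k$ has signs $+,-,+$, changing at those two points. Hence $\Gamma_\Lambda(k)\le c_1\Gamma_\Lambda(k_1)+c_2\Gamma_\Lambda(k_2)$. For $\Lambda=3$ the integrand changes sign only at $y_-$, so $y_-^{-k}\Gamma_3(k)$ decreases with $k$.

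Seven evaluations now suffice. Write $\Lambda^{-k}\Gamma_\Lambda=F-\lambda G$, where $F$ and $G$ come from $f_2$ and $f_1$. For $k<1$, with $d_j=(-1)^{j-1}\Lambda^{-j}/(j-k)$,

$$F=C_k\Lambda^{-k}(m_k-\ln3)-\sum_{j\ge1}j\,d_j\left(\ln\frac\Lambda3+\frac1{j-k}\right),\qquad G=\frac1{4k}-\frac{C_k}k\Lambda^{-k}+\sum_{j\ge1}d_j .$$

These series alternate with decreasing terms, and five terms give the precision needed. With $l=\ln(1+\Lambda)$ and the dilogarithm $\mathrm{Li}_2$, the cases $k=1$ and $k=2$ are

$$\Lambda F=\left(l-\tfrac\Lambda{1+\Lambda}\right)\ln\tfrac\Lambda3+\mathrm{Li}_2(-\Lambda)+l,\qquad G=\tfrac14-\tfrac l\Lambda\qquad(k=1),$$

$$\Lambda^2F=\left(\Lambda-2l+\tfrac\Lambda{1+\Lambda}\right)\ln\tfrac\Lambda3-\Lambda-2\,\mathrm{Li}_2(-\Lambda)-l,\qquad G=\tfrac18-\tfrac{\Lambda-l}{\Lambda^2}\qquad(k=2).$$

| $\Lambda$ | $\lambda$ | $k$ | $F$ | $G$ | $F-\lambda G$ |
|---|---|---|---|---|---|
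| 48 | 0.24142 | 1/4 | −0.21379 | −0.66040 | −0.0544 |
| 48 | 0.24142 | 1/2 | 0.00747 | 0.08793 | −0.0138 |
| 14 | 0.52282 | 1/2 | −0.11315 | −0.20003 | −0.0086 |
| 14 | 0.52282 | 1 | 0.02749 | 0.05657 | −0.0021 |
| 6 | 0.79217 | 1 | −0.06489 | −0.07432 | −0.0060 |
| 6 | 0.79217 | 2 | 0.00804 | 0.01239 | −0.0018 |
| 3 | 1 | 2 | −0.05639 | −0.05430 | −0.0021 |

The last column is negative throughout. This covers $[1/4,1/2]$, $[1/2,1]$, $[1,2]$ and $[2,\infty)$, so $a_{\min}\ge1/4$.

For the upper bound, take $k=1$ and $L=6$. Then $a=(\ln7)/6<1/3$, and Eq. (S1) with the fifth row gives

$$\mathcal I'(a)=\ln\frac{1-a}{3a}-\frac{6F}{\ln7-6/7}\approx-0.3646+0.3576<0 .$$

Hence $a_{\min}<1/3$.

**Exponential signals at low noise.** We have $a\ge\Pr(X>\theta+3)/(1+e^{-3})$. So $a\le3/4$ implies $\theta\ge k^{-1}\ln(5/4)-3$. For $k\le1/2$, the truncation at $L=e^\theta$ changes the mean and variance of $\xi$ by $O(\theta^2e^{-\theta/2})$. Uniformly for $a\le3/4$, and for some $c>0$,

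$$\langle\xi\rangle_\nu=m_k+O(e^{-c/k}),\qquad \mathrm{Var}_\nu\,\xi=m_k'+O(e^{-c/k}), \tag{S6}$$

where $m_k'\to\pi^2/3$ as $k\to0$. Inserting this in Eq. (S1) and integrating from $a=0$ gives Eq. (7).

**Storage fluctuations.** Let $b_t(s)$ be the birth rate of the storage. It is nonincreasing in $s$, so $\mathrm{Cov}(S,b_t(S))\le0$. The master equation gives

$$\frac d{dt}\left(\mathrm{Var}\,S-\langle S\rangle\right)=2\,\mathrm{Cov}(S,b_t(S))-2\left(\mathrm{Var}\,S-\langle S\rangle\right).$$

From an empty storage we thus have $\mathrm{Var}\,S\le\langle S\rangle\le N_S$ at all times. Since $\vartheta_s$ has slope at most $\beta\varepsilon/N_S$, it follows that $V:=\mathrm{Var}\,\vartheta_S\le\beta^2\varepsilon^2/N_S$.

By log-concavity of the signal, the $\nu$-law of $\xi$ increases with $\theta$ in the likelihood-ratio order. Equation (S1) then shows that $n$ is concave in $a$. Therefore

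$$I_{R,H}=\mathcal H_2(a)-\langle n(a(\Theta))\rangle-I(\Theta;R|X)\ge\mathcal I(a)-I(\Theta;R|X). \tag{S7}$$

Let $\ell\le\frac12e^{-\beta\Delta E}$ be the probability of a leak. The chain rule gives $I(\Theta;R|X)\le\mathcal H_2(\ell)+(1-\ell)J$, where $J$ is the same conditional information given no leak. Given no leak, let $V_0$ be the variance of $\Theta$ and $\bar q(x)$ the mean of $q$ at $X=x$. The law of total variance gives $(1-\ell)V_0\le V$.

The function $\bar q$ is the distribution function of $\Theta$ plus an independent logistic variable, and this sum has variance $V_0+\pi^2/3$. Let $T(u)$ be its quantile function. Integration by parts and the Cauchy–Schwarz inequality give a known bound [15]:

$$\int\mathcal H_2(\bar q(x))\,dx=\int_0^1T(u)\ln\frac u{1-u}\,du\le\frac\pi{\sqrt3}\sqrt{V_0+\frac{\pi^2}3}. \tag{S8}$$

For a fixed threshold the integral equals $\pi^2/3$. Now $J$ is the average over $X$ of the nonnegative quantity $\mathcal H_2(\bar q)-\langle\mathcal H_2(q)\rangle_\Theta$, and the density of $X$ is at most $\|p_H\|_\infty/\beta$. Hence

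$$J\le\frac{\|p_H\|_\infty}\beta\,\chi(V_0),\qquad \chi(v)=\frac\pi{\sqrt3}\sqrt{v+\frac{\pi^2}3}-\frac{\pi^2}3 .$$

The function $\chi$ is increasing and concave with $\chi(0)=0$. So $(1-\ell)\chi(V_0)\le\chi(V)\le\min\{\pi\sqrt{V/3},\,V/2\}$, which gives the first term of $\delta$.

Lastly, $I_{R,H}-I_{U,H}$ is at most the conditional entropy of $R$ given $U$. By the Bhattacharyya bound, $R$ can be inferred from the Poisson readout with error probability at most $\frac12e^{-(\sqrt{U_A}-\sqrt{U_P})^2/2}$. Fano's inequality [14] gives the last term of $\delta$ and completes Eq. (8).

**Pareto optimization.** In the idealized model, put $H_0=\bar H-\Delta E$. At fixed cost, $\xi=E-\beta(H+H_0)$, so $\partial_\beta q=qz(H+H_0)$. Along this line the information changes as

$$\frac{dI}{d\beta}=w\left\langle(H+H_0)\left(\ln\frac{1-a}a-\xi\right)\right\rangle_\nu=w\left[(\langle H\rangle_\nu+H_0)\,\mathcal I'(a)+\beta\,\mathrm{Var}_\nu H\right].$$

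This vanishes at an interior optimum. Together with concavity, it proves Eq. (11).

Equation (S8) at $V_0=0$ also gives

$$\mathcal I(a)\ge\mathcal H_2(a)-\frac{\pi^2\|p_H\|_\infty}{3\beta}. \tag{S9}$$

For an exponential signal, compare a Pareto optimum at $\beta$ with a sensor at $\beta/2$ whose threshold is the median signal. This sensor costs less than $\beta\bar H\le E$, and by Eq. (S9) its information tends to $\ln2$ as $\beta\to\infty$. Therefore $a_P\to1/2$ and $\langle H\rangle_\nu\to\bar H\ln2$.

By Eq. (S6), $\beta^2\,\mathrm{Var}_\nu H\to\pi^2/3$, and $\mathcal I'(a)$ equals $\mathcal H_2'(a)-\mathcal H_2'(a^*)$ up to exponentially small terms. Since $\mathcal H_2''(1/2)=-4$, Eq. (11) yields Eq. (12).

In the stochastic model, Eqs. (8) and (S9) and Pinsker's inequality give

$$\mathcal H_2(a)-\eta\le I_{U,H}\le\mathcal H_2(a)\le\ln2-2\left(a-\tfrac12\right)^2 .$$

A maximizer of the gain does at least as well as the choice $a^{\rm hab}=1/2$, which proves the first bound in Eq. (13). Any sensor at $\beta'$ costs at most $\beta'(\bar H+\varepsilon)=\beta\bar H$, which is no more than the cost of any sensor at $\beta$. A Pareto optimum at $\beta$ therefore carries at least $\ln2-\eta(\beta')$ nats, which proves the second bound.
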